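\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mo}{M_{\mathrm{Opt}}}
\newcommand{\ms}{M^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\drop}[2]{\langle #1,#2\rangle}

\title{A Short Analysis of the Robust Matching Algorithm on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bipartite matching on a line, $n$ servers are placed on the real line and $n$ requests are then revealed one by one. Each request must be assigned an unused server at once, and the assignment costs the distance between the two. Raghvendra (SoCG'18) proved that the deterministic Robust Matching Algorithm (RM-Algorithm) with parameter $t=3$ has competitive ratio $\Theta(\log n)$.

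We give a short, self-contained proof of this theorem. We draw a parabola over each interval that the algorithm has searched. When an interval grows, the slope of its parabola changes by at most twice the increase in the logarithm of its length, and these changes telescope. The proof needs no decomposition into levels and no classification of paths or edges. It applies to every fixed $t>1$ and every tie-breaking rule.
\end{abstract}

\section{Introduction}

A dispatcher who sends a vehicle to a customer must commit before learning where the next customer will appear. The \emph{online metric bipartite matching problem} isolates this difficulty. A set $S$ of $n$ servers in a metric space is known in advance, and a set $R$ of $n$ requests is revealed point by point. Every request receives a server of its own on arrival and keeps it. The cost $w(M)$ of the resulting matching $M$ is the total length of its edges. An algorithm is \emph{$\alpha$-competitive} if, for all inputs and arrival orders,
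\[
w(M)\le \alpha\, w(\mo),
\]
where $\mo$ is a cheapest perfect matching of $S$ and $R$. We study a deterministic algorithm, so the adversary may be assumed to see all of its decisions.

In general metric spaces the best deterministic ratio is $2n-1$~\cite{kp,kmv}. On a line, the Work Function Algorithm has a ratio between $\Omega(\log n)$ and $O(n)$~\cite{kn}, and the first sublinear deterministic ratio is due to Antoniadis et al.~\cite{abnps}. Gupta and Lewi~\cite{gl} obtained $O(\log n)$ with randomization against an oblivious adversary. Every algorithm has ratio $\Omega(\sqrt{\log n})$~\cite{ps}, and every local and symmetric one has ratio $\Omega(\log n)$~\cite{aft}.

The RM-Algorithm was introduced by Raghvendra~\cite{r16}. Nayyar and Raghvendra~\cite{nr} bounded its ratio on a line by $O(\log^2 n)$, and Raghvendra~\cite{r18} then proved the tight bound $O(\log n)$. The structure of that proof underlies the algorithms with recourse of Megow and N\"olke~\cite{mn} and of Harada~\cite{harada}. Kuo~\cite{kuo} recently gave a logarithmic bound, without any geometric decomposition, for a variant of the algorithm in the model with delays. His argument charges waiting time to the edges of an optimal matching, and so concerns a different problem.

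\paragraph{Overview of the RM-Algorithm:}
Besides its output, the algorithm keeps an auxiliary \emph{offline matching}, which it is free to rearrange. For each new request it finds a cheapest augmenting path, where an added edge costs $t$ times its length and a removed edge refunds its length. The request is given the server at the far end of this path. The online cost is at most a constant times the total cost of the paths, so the task is to bound this total.

The analysis in~\cite{r18} divides the paths into short and long ones. It sorts the intervals searched by the algorithm into $O(\log n)$ levels and follows each interval through its level. It then decomposes every level into well-aligned matchings of well-separated inputs, whose close, medium and far edges are treated differently.

\subsection{Our Results and Techniques}

We prove the theorem of~\cite{r18} in the following explicit form.

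\begin{theorem}\label{thm:main}
Let $t>1$. For any $n$ servers and $n$ requests on a line, any arrival order and any tie-breaking rule, the online matching $M$ of the RM-Algorithm satisfies
\[
w(M)\le \frac{5t+8t^2\ln(2n^2+1)}{t-1}\; w(\mo).
\]
In particular, for $t=3$ the competitive ratio is at most $7.5+36\ln(2n^2+1)$.
\end{theorem}

The proof has three ingredients.
\begin{itemize}
\item We write the dual weights as a single Lipschitz function on the line, which increases from phase to phase. It is positive on a union of growing intervals. Inside each interval, the offline matching costs at most $t$ times as much as $\mo$ does there.

\item We draw a parabola over each interval. Up to a constant factor and a small additive term, the height of the parabola at the new request bounds the cost of its augmenting path.

\item We sum the height of the parabolas over the matched requests and subtract their height over the matched servers. Each new request adds its own height to this sum. The sum can also fall, because the parabolas change as the intervals grow. We pay for this by charging every point of every edge of $\mo$ the increase in the logarithm of the length of its interval. These charges telescope to $O(\log n)\,w(\mo)$.
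\end{itemize}

The first ingredient repackages known ideas. The function comes from the Hungarian-style search of~\cite{r16}, and its intervals play the role of the cumulative search region of~\cite{r18}. The bound inside an interval is a version of~\cite[Lemma~8]{r18}; see also~\cite[Lemma~2.3]{harada}. The parabola is, up to scaling and a small regularization, the expected cost of one step of the Harmonic algorithm analyzed in~\cite{gl}. To our knowledge, its use in a potential for the RM-Algorithm is new, and this is what replaces the levels and the case distinctions. We prove everything that we use.

\paragraph{Organization:}
Section~\ref{sec:alg} defines the algorithm. Section~\ref{sec:prop} proves four lemmas, and Section~\ref{sec:analysis} derives Theorem~\ref{thm:main} from them. For completeness, Section~\ref{sec:lower} verifies the known matching lower bound.

\section{Background and Algorithm Details}\label{sec:alg}

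We use the same symbol for a server or request and for its position; positions may coincide. A vertex is \emph{free} in a matching $N$ if no edge of $N$ contains it. An \emph{augmenting path} for $N$ is a simple path from a free request to a free server whose edges lie alternately outside and inside $N$. The \emph{$t$-net-cost} of such a path $P$ is
\[
t\,w(P\setminus N)-w(P\cap N).
\]

The RM-Algorithm starts with an empty online matching $M$ and an empty offline matching $\ms_0$. In \emph{phase $i$} it processes the $i$th request $r_i$ as follows.
\begin{enumerate}
\item Among the augmenting paths for $\ms_{i-1}$ that start at $r_i$, choose a path $P_i$ of minimum $t$-net-cost. Call this cost $\phi_i$, and let $s_i$ be the last vertex of $P_i$.
\item Let $\ms_i$ be the symmetric difference of $\ms_{i-1}$ and $P_i$, and add $(s_i,r_i)$ to $M$.
\end{enumerate}
The version in~\cite{r18} breaks ties in favor of fewer edges. We allow any choice.

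\paragraph{Notations:}
The matching $\ms_i$ covers exactly $r_1,\dots,r_i$ and $s_1,\dots,s_i$. The servers that are free at the start of phase $i$ form the set $S_F^i=\{s_i,\dots,s_n\}$. We write $\opt=w(\mo)$. The \emph{segment} of an edge is the open interval between its endpoints, which is empty if they coincide. For an interval $I$, let $w_I(N)$ be the total length of the parts of the segments of $N$ that lie in $I$.

The \emph{drop} of a function $f:\mathbb R\to\mathbb R$ on a matching $N$ is
\[
\drop{f}{N}=\sum_{(s,r)\in N}\bigl(f(r)-f(s)\bigr).
\]
It depends only on the vertices that $N$ covers. Hence
\begin{equation}\label{eq:step}
\drop{f}{\ms_i}=\drop{f}{\ms_{i-1}}+f(r_i)-f(s_i),
\end{equation}
and $\drop{f}{\ms_n}=\drop{f}{\mo}$. Applying~\eqref{eq:step} to the phases after $i$, we get
\begin{equation}\label{eq:dual}
\drop{f}{\ms_i}\le\drop{f}{\mo}\qquad\text{if $f\ge0$ and $f$ vanishes on $S_F^i$.}
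\end{equation}

\section{Properties of the Algorithm}\label{sec:prop}

\subsection{Net-Cost Property}

The first lemma is due to Raghvendra~\cite{r16}. It reduces our task to bounding $\sum_i\phi_i$.

\begin{lemma}\label{lem:net}
$w(M)\le\frac{2}{t-1}\sum_{i=1}^n\phi_i$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the total lengths added to and removed from the offline matching over all phases. Then $B\le A$, so $\sum_i\phi_i=tA-B\ge(t-1)A$. Since $|s_i-r_i|\le w(P_i)$, we also have $w(M)\le A+B\le 2A$.
\end{proof}

\subsection{Properties of Parabolas}

Fix $\eps>0$. For a bounded open interval $I=(a,b)$, define
\[
\lambda(I)=b-a+\eps,\qquad g_I(x)=\frac{(x-a)(b-x)}{\lambda(I)}\quad(a\le x\le b).
\]
The function $g_I$ approximates the distance to the nearer end of $I$. Unlike that distance, it has a slope that changes little, at every point, when $I$ grows a little.

\begin{lemma}\label{lem:parabola}
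Let $I=(a,b)$ be contained in a bounded open interval $J$, and let $x\in I$. Then
\begin{enumerate}[label=(\roman*)]
\item $|g_I'(x)|\le1$,
\item $\min(x-a,\,b-x)\le 2g_I(x)+\eps/2$,
\item $|g_J'(x)-g_I'(x)|\le 2\ln\bigl(\lambda(J)/\lambda(I)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\lambda(I)g_I'(x)=a+b-2x$, which gives (i). For (ii), let $p\le q$ be the distances from $x$ to the ends of $I$. Then
\[
g_I(x)=\frac{pq}{p+q+\eps}\ge\frac{p^2}{2p+\eps}\ge\frac p2-\frac\eps4 .
\]
For (iii), let $\delta=\lambda(J)-\lambda(I)$. The two ends move by a total of $\delta$ when we pass from $I$ to $J$, so $|\lambda(J)g_J'(x)-\lambda(I)g_I'(x)|\le\delta$. By (i),
\[
\lambda(J)\,|g_J'(x)-g_I'(x)|\le\delta+\delta\,|g_I'(x)|\le2\delta .
\]
Finally, $\delta/\lambda(J)=1-\lambda(I)/\lambda(J)\le\ln\bigl(\lambda(J)/\lambda(I)\bigr)$.
\end{proof}

\subsection{Dual Weights as a Function on the Line}

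\begin{lemma}\label{lem:y}
There are $t$-Lipschitz functions $0=y_0\le y_1\le\dots\le y_n$ on $\mathbb R$ such that, with $U_i=\{x: y_i(x)>0\}$, the following hold for every $i\ge1$.
\begin{enumerate}[label=(Y\arabic*)]
\item $y_i(r_i)=\phi_i$, and $y_i$ vanishes on $S_F^i$.
\item Every edge $(s,r)\in\ms_i$ satisfies $y_i(r)-y_i(s)\ge|s-r|$, and its segment lies in $U_i$.
\item $U_i$ is a finite union of intervals $(r-\rho,r+\rho)$ with $r\in R$ and $\rho\le\opt$. In particular, its total length is at most $2n\,\opt$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $y_i$ from $y_{i-1}$. Form a directed graph on $S\cup\{r_1,\dots,r_i\}$ with an arc $s\to r$ of weight $-|s-r|$ for each $(s,r)\in\ms_{i-1}$, and an arc $r\to s$ of weight $t|s-r|$ for every other server--request pair. The paths from $r_i$ to $S_F^i$ are the augmenting paths, and their weights are their $t$-net-costs.

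Call $f$ \emph{feasible} if $f(u)-f(v)$ is at most the weight of $u\to v$ for every arc. A $t$-Lipschitz function is feasible exactly when $f(r)-f(s)\ge|s-r|$ for all $(s,r)\in\ms_{i-1}$. So $y_{i-1}$ is feasible, and hence no cycle has negative weight. Every vertex $v$ is reachable from $r_i$; let $c(v)$ be its distance from $r_i$. Define the $t$-Lipschitz functions
\[
z(x)=\max_{r\in\{r_1,\dots,r_i\}}\bigl(\phi_i-c(r)-t|x-r|\bigr),\qquad y_i=\max(y_{i-1},z).
\]

If $(s,r)\in\ms_{i-1}$, then $s\to r$ is the only arc entering $r$, so $c(s)-c(r)=|s-r|$. For all other pairs, the arc $r\to s$ gives $c(s)-c(r)\le t|s-r|$. This last inequality therefore holds for every pair, and we obtain
\[
z(s)\le\phi_i-c(s)\quad\text{for servers},\qquad z(r)\ge\phi_i-c(r)\quad\text{for requests}.
\]
Thus $z(r)-z(s)\ge|s-r|$ on $\ms_{i-1}$, so $z$ is feasible. So is $y_i$, as a maximum of feasible functions. A server $s\in S_F^i$ has $c(s)\ge\phi_i$, so $z(s)\le0$ and $y_i(s)=0$. Also $y_i(r_i)\ge z(r_i)\ge\phi_i$.

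Adding the feasibility inequalities along $P_i$ gives $y_i(r_i)-y_i(s_i)\le\phi_i$. Hence $y_i(r_i)=\phi_i$, which proves (Y1), and each of these inequalities is tight. So every edge $(s,r)$ that enters the offline matching has $y_i(r)-y_i(s)=t|s-r|$. On its segment we then have $y_i(x)\ge y_i(r)-t|x-r|>y_i(s)\ge0$. The other edges of $\ms_i$ satisfy (Y2) because $y_i$ is feasible and $U_{i-1}\subseteq U_i$.

For (Y3), note that $c(r)\ge-w(\ms_{i-1})$ for every $r$. By feasibility, \eqref{eq:step} and~\eqref{eq:dual},
\[
\phi_i-c(r)\le\phi_i+w(\ms_{i-1})\le y_i(r_i)+\drop{y_i}{\ms_{i-1}}=\drop{y_i}{\ms_i}\le\drop{y_i}{\mo}\le t\,\opt .
\]
So each term in the definition of $z$ is positive only on an interval of radius at most $\opt$ around its request.
\end{proof}

By a \emph{component} of $U_i$ we mean a maximal open interval contained in it. The function $y_i$ vanishes at both ends of a component.

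\begin{lemma}\label{lem:local}
Every component $I$ of $U_i$ satisfies $w_I(\ms_i)\le t\,w_I(\mo)$.
\end{lemma}
\begin{proof}
Let $f$ be equal to $y_i$ on $I$ and to $0$ elsewhere. Then $f$ is $t$-Lipschitz and constant outside $I$, so $\drop{f}{\mo}\le t\,w_I(\mo)$. By (Y2), a nonempty segment of $\ms_i$ either lies in $I$ or is disjoint from $I$. In the first case $f=y_i$ at both of its ends, and in the second case $f=0$ at both. So (Y2) gives $w_I(\ms_i)\le\drop{f}{\ms_i}$. By (Y1) we may apply~\eqref{eq:dual} to $f$, which completes the proof.
\end{proof}

\section{Analysis for the Line Metric}\label{sec:analysis}

We now prove Theorem~\ref{thm:main}. If $\opt=0$, then every $U_i$ is empty by (Y3), so every $\phi_i$ is $0$ and Lemma~\ref{lem:net} gives $w(M)=0$. Assume that $\opt>0$, and set $\eps=\opt/n$.

\paragraph{The potential:}
On each component $I$ of $U_i$, put $g_i=g_I$ and $\lambda_i=\lambda(I)$. Outside $U_i$, put $g_i=0$ and $\lambda_i=\eps$. The function $g_i$ is $1$-Lipschitz by Lemma~\ref{lem:parabola}(i). Since the sets $U_i$ grow, (Y3) gives
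\[
\eps=\lambda_0(x)\le\lambda_1(x)\le\dots\le\lambda_n(x)\le(2n^2+1)\,\eps\qquad\text{for all }x.
\]
Let $D(x)$ be the number of segments of $\mo$ that contain $x$. Then $\int_I D=w_I(\mo)$ and $\int_{\mathbb R}D=\opt$. Define
\[
\Phi_i=\drop{g_i}{\ms_i}+2t\int_{\mathbb R}D(x)\ln\frac{\lambda_i(x)}{\eps}\,dx .
\]
We have $\Phi_0=0$. Since $\drop{g_n}{\ms_n}=\drop{g_n}{\mo}\le\opt$, we also have
\begin{equation}\label{eq:final}
\Phi_n\le\bigl(1+2t\ln(2n^2+1)\bigr)\,\opt .
\end{equation}

\begin{lemma}\label{lem:phase}
For every phase $i$, $g_i(r_i)\le\Phi_i-\Phi_{i-1}$.
\end{lemma}
\begin{proof}
Each component $I$ of $U_{i-1}$ lies in a component $I^+$ of $U_i$. On the closure of $I$, the function $g_{i-1}-g_i$ equals $g_I-g_{I^+}$. By Lemma~\ref{lem:parabola}(iii), its slope there is at most $2\ln(\lambda(I^+)/\lambda(I))$ in absolute value. By (Y2), every nonempty segment of $\ms_{i-1}$ lies in one such $I$. Summing over the edges and then using Lemma~\ref{lem:local}, we get
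\begin{align*}
\drop{g_{i-1}}{\ms_{i-1}}-\drop{g_i}{\ms_{i-1}}
&\le 2\sum_I w_I(\ms_{i-1})\ln\frac{\lambda(I^+)}{\lambda(I)}\\
&\le 2t\sum_I w_I(\mo)\ln\frac{\lambda(I^+)}{\lambda(I)}
\;\le\; 2t\int_{\mathbb R}D(x)\ln\frac{\lambda_i(x)}{\lambda_{i-1}(x)}\,dx .
\end{align*}
By (Y1), $s_i\notin U_i$, so $g_i(s_i)=0$. Hence~\eqref{eq:step} gives $\drop{g_i}{\ms_{i-1}}=\drop{g_i}{\ms_i}-g_i(r_i)$. Substituting this on the left and rearranging proves the lemma.
\end{proof}

\paragraph{Summing over the phases:}
The function $y_i$ is $t$-Lipschitz and vanishes outside $U_i$. So $\phi_i=y_i(r_i)$ is at most $t$ times the distance from $r_i$ to the complement of $U_i$. By Lemma~\ref{lem:parabola}(ii),
\[
\phi_i\le 2t\,g_i(r_i)+t\eps/2 .
\]
Adding over all $i$ and using Lemma~\ref{lem:phase} and~\eqref{eq:final}, we obtain
\[
\sum_{i=1}^n\phi_i\le 2t\,\Phi_n+\frac t2\,\opt\le\Bigl(\frac{5t}{2}+4t^2\ln(2n^2+1)\Bigr)\opt .
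\]
Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:net}. \qed

\section{Tightness of the Analysis}\label{sec:lower}

The matching lower bound was known before~\cite{r18} and is quoted there without proof. We check it on a version of the binary tree instance of Antoniadis, Fischer and T\"onnis~\cite{aft}. Together with Theorem~\ref{thm:main}, it shows that the ratio is $\Theta(\log n)$ for every fixed $t>1$.

\begin{theorem}\label{thm:lower}
For every $t>1$ and $n\ge2$, the competitive ratio of the RM-Algorithm on a line is at least $\lfloor\log_2n\rfloor/6$.
\end{theorem}
\begin{proof}
Let $k=\lfloor\log_2n\rfloor$ and $m=2^k$, and place servers at $1,\dots,n$. Halve $\{1,\dots,m\}$ recursively into \emph{blocks}. A block is \emph{left} or \emph{right} according to which half of its parent it is, and the whole set counts as left. Each block $\{a,\dots,b\}$ with $a<b$ has a request, located at $\frac{a+b}2+\frac14$ for a left block and at $\frac{a+b}2-\frac14$ for a right block. These requests arrive in order of increasing block size, and they are followed by requests at $1$ and at $m+1,\dots,n$. For $1\le j<m$ there is exactly one request in $(j,j+1)$. Matching it to $j+1$ shows that $0<\opt\le\frac34m$.

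We show by induction that each block is processed within its own interval $[a,b]$, with the following outcome. In a left block only $a$ remains free, and the offline matching joins every request to the next server on its right. In a right block only $b$ remains free, and every request is joined to the next server on its left. This is trivial for singletons.

When the request $r$ of a larger block arrives, the free servers of the block are $a$ and $b$. By (Y1) and (Y2), no edge of the chosen path jumps over either of them, so the path stays in $[a,b]$. Consider any augmenting path from $r$ to $b$ within $[a,b]$. The offline segments in the block are disjoint. Apart from finitely many points, the path crosses each point of $(a,r)$ an even number of times, at most once along an offline edge, so any such crossings have positive net cost. It crosses each point of $(r,b)$ at least once, at a net cost per unit length of at least $-1$ on offline segments and at least $t$ elsewhere. Hence the unique cheapest path to $b$ visits all vertices of $[r,b]$ from left to right. The same holds symmetrically for $a$.

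The two halves of the block are mirror images, so these two paths differ in cost only through their first edges, of lengths $\frac14$ and $\frac34$. A left block therefore uses $b$ and a right block uses $a$, and augmenting gives the stated outcome.

For $1\le h\le k$ there are $m/2^h$ blocks of size $2^h$, and each contributes an online edge of length $2^{h-1}-\frac34\ge2^h/8$. So $w(M)\ge km/8\ge(k/6)\,\opt$.
\end{proof}

\end{document}
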